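\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{explanation}[equation]{Explanation}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RP}{R_{\cP}}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\title{Every Commutative Ring Is a Ring of Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54B10, 54H10, 16Y60, 20K20}

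\begin{document}

\begin{abstract}
Homeomorphism types form a commutative semiring under disjoint union and Cartesian product. The representation theorems of Ketonen and Trnkov\'a embed semigroups using one of these operations. We consider both operations at once.

We prove that every commutative ring embeds in the semiring of compact Hausdorff spaces, and that every countable one embeds in the semiring of compact metrizable spaces. The same holds for every commutative semiring whose addition or multiplication is cancellative. Distinct elements are represented by spaces that are not even homotopy equivalent. Some hypothesis is needed: we construct a finite commutative semiring that cannot be represented by topological spaces of any kind.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of topological spaces has two operations, the sum $\sqcup$ and the product $\times$. Each of them alone is known to be extremely flexible. Hanf \cite{Ha} found a Boolean space $K$ with $K\cong K\sqcup K\sqcup K\not\cong K\sqcup K$. Ketonen \cite{Ke} showed that every countable commutative semigroup is realized by sums of compact metrizable zero-dimensional spaces. Trnkov\'a \cite{T75a,T75b} showed that every commutative semigroup is realized by products of topological spaces.

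\subsection*{Purpose and Main Results}

This paper treats the representation problem for the two operations together. A \emph{semiring} will mean a nonempty set with two commutative and associative operations, such that multiplication distributes over addition. It need not have a zero or a unit, and homomorphisms need not preserve them. A \emph{representation} of a semiring $R$ is a family of pairwise non-homeomorphic spaces $(K_r)_{r\in R}$ such that
\[
K_{r+s}\cong K_r\sqcup K_s \qquad\text{and}\qquad K_{rs}\cong K_r\times K_s \qquad\text{for all } r,s\in R.
\]
Is every commutative ring representable? Is every semiring? We show that the first answer is yes, even with compact spaces, and that the second is no.

\subsubsection*{Rings and Cancellative Semirings}
Theorem \ref{thm:rings} represents every commutative ring by compact Hausdorff spaces, which are metrizable if the ring is countable. For instance, $\Z$, $\Q$, and the finite fields are rings of compact metrizable spaces, and $\mathbb{C}$ is a field of compact Hausdorff spaces. The theorem also covers every semiring that satisfies one of the two cancellation laws. Applied to semigroup rings, it gives Trnkov\'a's theorem with compact spaces (Corollary \ref{cor:semigroups}). The construction also works for commutative algebras over any field (Corollary \ref{cor:algebras}).

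\subsubsection*{Semirings Presented by Partitions of Unity}
These results follow from Theorem \ref{thm:main}. It represents every quotient $\RP$ of a polynomial semiring $\N[T]$ by relations of the form $P=1$, where each $P$ has at least two terms. The connected components of our spaces are compact abelian groups, and the space of components is assembled from cylinders labeled by monomials. The groups are chosen so that any homotopy equivalence takes small cylinders to cylinders with the same labels. The sum of the labels is then an invariant.

\subsubsection*{A Semiring with No Representation}
Sums and products of spaces satisfy the implication
\begin{equation}\label{eq:law}
a+z=c+z \quad\Longrightarrow\quad a^2+c^2+2z^2=2ac+2z^2 .
\end{equation}
Theorem \ref{thm:negative} gives a finite semiring in which it fails. We do not obtain an intrinsic description of all representable semirings; see Question \ref{qu:characterize}.

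The table below collects the results.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}\hline
semiring & representation & reference\\ \hline
$\RP$ & compact Hausdorff & \ref{thm:main}\\ \hline
any commutative ring & compact Hausdorff & \ref{thm:rings}\\ \hline
cancellative addition or multiplication & compact Hausdorff & \ref{thm:rings}\\ \hline
countable cases of the last two rows & compact metrizable & \ref{thm:rings}\\ \hline
a certain finite semiring & none & \ref{thm:negative}\\ \hline
\end{tabular}
\end{center}

\subsection*{Organization}
Section \ref{sec:families} turns families of abelian groups into compact spaces. Section \ref{sec:boards} builds the spaces of components, and Section \ref{sec:groups} builds the groups. Section \ref{sec:theorems} proves the representation theorems and compares them with earlier work. Section \ref{sec:negative} contains the counterexample and is independent of the other sections. We work in ZFC.

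\subsection*{Related Literature}
The following references contain earlier representation theorems and the sources of our tools.
\begin{itemize}
\item Representations by sums: \cite{AKT,Ha,Ke}.
\item Representations by products: \cite{OR,T75a,T75b,T80,T85,TK,Vi}.
\item Modules with prescribed endomorphisms: \cite{BB,Co,GM,GS,Sh}.
\end{itemize}

\section{Compact Spaces from Families of Abelian Groups}\label{sec:families}

This section applies Pontryagin duality fiberwise over a Boolean space, that is, a compact zero-dimensional Hausdorff space.
\begin{itemize}
\item Lemma \ref{lem:Kproducts} shows that the construction preserves sums and products.
\item Lemma \ref{lem:invariance} shows that the homotopy type of the resulting space remembers the groups.
\end{itemize}
We use two classical facts about the compact dual $\widehat G$ of a discrete torsion-free abelian group $G$ (see \cite[Ch.\ 8]{HM} and \cite{Sc}). First, $\widehat G$ is connected. Second, evaluation of characters gives a group isomorphism
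\begin{equation}\label{eq:cohomotopy}
G\xrightarrow{\ \cong\ }[\widehat G,S^1]
\end{equation}
onto the group of homotopy classes of continuous maps to the circle.

\begin{definition}\label{def:family}
A \emph{family} $(X,G)$ consists of a Boolean space $X$, a discrete torsion-free abelian group $E$, and subgroups $G_x\subseteq E$ for $x\in X$, such that
\[
O_f=\{x\in X : f\in G_x\}
\]
is clopen for each $f\in E$. Let $\mathbb{D}\subset\mathbb{C}$ be the closed unit disk. The \emph{dual space} $K(X,G)$ is the subspace of $X\times\mathbb{D}^E$ consisting of the pairs $(x,\chi)$ such that $\chi$ is a character on $G_x$ and vanishes outside $G_x$.
\end{definition}

\begin{explanation}\label{expl:family}
The dual space is cut out by the closed conditions
\[
|\chi(f)|=1_{O_f}(x),\qquad \chi(f)\chi(g)=1_{O_f\cap O_g}(x)\,\chi(f+g)\qquad (f,g\in E).
\]
So it is compact Hausdorff. It is metrizable if $X$ is metrizable and $E$ is countable. Its fiber over $x$ is $\widehat{G_x}$. Enlarging the ambient group $E$ does not change it.
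\end{explanation}

\begin{lemma}\label{lem:Kproducts}
Suppose $(X,G)$ and $(X',G')$ are families.
\begin{enumerate}
\item A clopen partition $X=X_1\sqcup\dots\sqcup X_n$ gives $K(X,G)=\bigsqcup_j K(X_j,G|_{X_j})$.
\item The groups $G_x\oplus G'_{x'}\subseteq E\oplus E'$ form a family over $X\times X'$, whose dual space is homeomorphic to $K(X,G)\times K(X',G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, note that $O_{(f,f')}=O_f\times O_{f'}$. Send $((x,\chi),(x',\chi'))$ to $(x,x')$ together with the function $(f,f')\mapsto\chi(f)\chi'(f')$. This is a continuous bijection between compact Hausdorff spaces.
\end{proof}

\begin{definition}\label{def:matching}
A \emph{matching} from $(X,G)$ to $(X',G')$ consists of a homeomorphism $h\colon X\to X'$ and group isomorphisms
\[
\varphi_x\colon G'_{h(x)}\longrightarrow G_x\qquad (x\in X)
\]
such that, for each $f'\in E'$, the function $x\mapsto\varphi_x(f')$ is locally constant on $h^{-1}(O_{f'})$.
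\end{definition}

\begin{lemma}\label{lem:invariance}
A homotopy equivalence $H\colon K(X,G)\to K(X',G')$ induces a matching from $(X,G)$ to $(X',G')$.
\end{lemma}

\begin{proof}
The fibers of $K(X,G)\to X$ are connected and $X$ is totally disconnected, so the fibers are the connected components. This projection is a quotient map, being a continuous surjection of compact Hausdorff spaces. Hence $H$ induces a continuous map $h\colon X\to X'$. A homotopy moves each point within a single fiber. Therefore a homotopy inverse of $H$ induces an inverse of $h$, and $H$ restricts to a homotopy equivalence from the fiber over $x$ to the fiber over $h(x)$. Let $\varphi_x$ be the isomorphism that this restriction induces through \eqref{eq:cohomotopy}.

For local constancy, write $c_f(x,\chi)=\chi(f)$. Suppose $h(x_0)\in O_{f'}$, and put $f=\varphi_{x_0}(f')$. Over the clopen neighborhood $U=O_f\cap h^{-1}(O_{f'})$ of $x_0$, the function
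\[
g=(c_{f'}\circ H)\cdot\overline{c_f}
\]
takes values in $S^1$. For $x\in U$ it is null-homotopic on the fiber over $x$ exactly when $\varphi_x(f')=f$. In particular, $g=e^{i\theta}$ on the fiber over $x_0$ for some continuous real function $\theta$. Extend $\theta$ over $U$ by Tietze's theorem. The set where $ge^{-i\theta}=-1$ is compact, so its image in $U$ is a closed set that misses $x_0$. On each fiber over the complement of this image, $g$ is null-homotopic.
\end{proof}

\section{Colored Set Systems and Partitions of Unity}\label{sec:boards}

This section constructs the Boolean spaces over which our families will live.
\begin{itemize}
\item Lemma \ref{lem:moves} provides the isomorphisms that realize the relations of $\RP$.
\item Lemma \ref{lem:linear} is a criterion for two polynomials to be equal in $\RP$.
\end{itemize}
Let $T$ be a set of variables. Write each polynomial in $\N[T]$ as a sum of monomials, with repetitions allowed, and call these its \emph{terms}. Until the end of the proof of Theorem \ref{thm:main}, fix a set $\cP\subseteq\N[T]$ of polynomials that each have \emph{at least two terms}. Let
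\[
\RP=\N[T]\big/(P=1 : P\in\cP)
\]
be the quotient by the congruence that these relations generate.

\begin{definition}\label{def:board}
A \emph{board} is a pair $(B,X)$ with the following data.
\begin{itemize}
\item $B$ is a set in which each point has a \emph{color}. A color is either an element of $T$ or an additional color called \emph{blank}.
\item $X$ is a closed subset of the Cantor cube $2^B$. Its elements are regarded as subsets of $B$.
\end{itemize}
An \emph{isomorphism} $(B,X)\to(B',X')$ is a color-preserving bijection $B\to B'$ that carries $X$ onto $X'$. The \emph{product} of boards $(B_i,X_i)$ has underlying set $\bigsqcup_i B_i$, and its space consists of the subsets $\bigsqcup_i x_i$ with $x_i\in X_i$. This space is homeomorphic to $\prod_i X_i$.
\end{definition}

\begin{definition}\label{def:Wm}
We use the following boards.
\begin{enumerate}
\item For a polynomial $P$ with terms $m_1,\dots,m_n$, let
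\[
[P]=\big(M_1\sqcup\dots\sqcup M_n,\ \{M_1,\dots,M_n\}\big).
\]
The \emph{block} $M_j$ has one blank point and $\deg_t(m_j)$ points of each color $t\in T$.
\item Let $D=(x_D\sqcup y_D,\{x_D\})$. Here $x_D$ consists of $\aleph_0$ blank points, and $y_D$ has $\aleph_0$ points of each color, including blank.
\item For a monomial $m$, let
\[
W_m=(B_m,X_m)=[m]\times D\times\prod_{(P,i)\in\cP\times\N}[P].
\]
The elements of $\cP\times\N$ are called \emph{sites}.
\end{enumerate}
For a polynomial $Q$ with terms $m_1,\dots,m_n$, let $X_Q$ be the topological sum $X_{m_1}\sqcup\dots\sqcup X_{m_n}$.
\end{definition}

\begin{explanation}\label{expl:absorb}
A point of $X_m$ is a choice of one block at each site. The board $D$ absorbs leftover points. It satisfies $D\times D\cong D$, and $D\times(B,\{x\})\cong D$ whenever $B$ is finite and every point of $x$ is blank.
\end{explanation}

\begin{lemma}\label{lem:moves}
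Suppose $m$ and $m'$ are monomials, and $P\in\cP$ has terms $m_1,\dots,m_n$.
\begin{enumerate}
\item There is an isomorphism $W_m\times W_{m'}\cong W_{mm'}$.
\item For the monomial $1$, there is a clopen partition $X_1=Y_1\sqcup\dots\sqcup Y_n$ with isomorphisms $(B_1,Y_j)\cong W_{m_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $[m]\times[m']\cong[mm']\times[1]$, Explanation \ref{expl:absorb}, and a bijection $\N\sqcup\N\cong\N$. For (2), let $Y_j$ consist of the points that choose the block $M_j$ at the site $(P,0)$. This block becomes the factor $[m_j]$. The old factor $[1]$ and the other blocks at this site are absorbed by $D$. Finally, renumber the sites $(P,i)$ with $i\ge1$.
\end{proof}

\begin{definition}\label{def:cylinder}
A \emph{cylinder} in $X_m$ is a subset $C$ obtained by prescribing the blocks at finitely many sites. Its \emph{monomial} $\mon(C)$ is the product of $m$ and the terms that correspond to the prescribed blocks. A cylinder in $X_Q$ is a cylinder in one of its summands.
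\end{definition}

\begin{lemma}\label{lem:cylinders}
Cylinders form a clopen basis of $X_Q$ and have the following properties.
\begin{enumerate}
\item The cylinders in $X_m$ are exactly the nonempty sets $\{x\in X_m : S\subseteq x\}$ with $S\subseteq B_m$ finite.
\item For a cylinder $C$ and $t\in T$, the set $\bigcap_{x\in C}x$ has exactly $\deg_t\mon(C)$ points of color $t$.
\item If cylinders $C_1,\dots,C_n$ partition $X_Q$, then $\sum_j\mon(C_j)=Q$ in $\RP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cylinders in $X_m$ are the standard basic sets of a product of finite spaces.

(1) Each point of $B_m$ lies in every $x$, or in no $x$, or in exactly one block at one site. Since blocks are nonempty, a block can be prescribed by requiring one of its points to lie in $x$.

(2) At a site where nothing is prescribed there are at least two disjoint blocks, so such a site contributes nothing to the intersection. The board $D$ contributes only blank points.

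(3) We may assume that $Q$ is a monomial. Let $J$ be a finite set of sites that contains every site prescribed in some $C_j$. Suppose a cylinder $C$ has its prescribed sites in $J$. Then it is partitioned by cylinders whose set of prescribed sites is exactly $J$. The sum of their monomials is $\mon(C)$ times a product of members of $\cP$, and so it equals $\mon(C)$ in $\RP$. Apply this to each $C_j$ and to $X_Q$ itself.
\end{proof}

For a set $x$ of colored points, write $V_x$ for the rational vector space with basis $x$. A linear map between such spaces is \emph{color-preserving} if it sends each point to a linear combination of points of the same color.

\begin{lemma}\label{lem:linear}
Let $h\colon X_Q\to X_{Q'}$ be a homeomorphism. Suppose each point of $X_Q$ has a neighborhood $U$ with the following properties.
\begin{itemize}
\item $U$ lies in a single summand $X_m$, and $h(U)$ lies in a single summand $X_{m'}$.
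\item There is a color-preserving linear isomorphism $w\colon V_{B_m}\to V_{B_{m'}}$ with $w(V_x)=V_{h(x)}$ for all $x\in U$.
\end{itemize}
Then $Q=Q'$ in $\RP$.
\end{lemma}

\begin{proof}
We may take each $U$ to be a cylinder. Consider a cylinder
\[
C'=\{y\in X_{m'} : S'\subseteq y\}\subseteq h(U)
\]
with $S'$ finite. Let $S\subseteq B_m$ be the union of the supports of the vectors $w^{-1}(b)$ for $b\in S'$. This set is finite, and
\[
h^{-1}(C')=\{x\in U : w^{-1}(V_{S'})\subseteq V_x\}=\{x\in U : S\subseteq x\}.
\]
So $C=h^{-1}(C')$ is a cylinder by Lemma \ref{lem:cylinders} (1). The map $w$ carries $\bigcap_{x\in C}V_x$ onto $\bigcap_{y\in C'}V_y$. Comparing dimensions in each color $t\in T$ gives $\mon(C)=\mon(C')$ by Lemma \ref{lem:cylinders} (2).

By compactness, finitely many such cylinders $C'$ cover $X_{Q'}$. By prescribing all the sites that occur in them, we obtain a partition of $X_{Q'}$ into cylinders, each contained in some $h(U)$. Their preimages partition $X_Q$ into cylinders with the same monomials. Now apply Lemma \ref{lem:cylinders} (3) to both partitions.
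\end{proof}

\section{Abelian Groups That Detect Cylinders}\label{sec:groups}

This section attaches a group $G_x$ to each point $x\in X_m$.
\begin{itemize}
\item Lemma \ref{lem:Gfamily} lifts the isomorphisms of Lemma \ref{lem:moves} to these groups.
\item Lemma \ref{lem:Grigid} extracts a color-preserving linear map from any isomorphism $G_x\cong G_y$.
\end{itemize}
The essential point is that the linear map is determined by the image of a \emph{single} element. In a matching it is therefore locally constant, as Lemma \ref{lem:linear} requires.

\begin{definition}\label{def:Lambda}
Let $\bB=\bigsqcup_m B_m$, where $m$ runs over all monomials. Fix one choice of the isomorphisms in Lemma \ref{lem:moves} for each pair $(m,m')$ and each $P\in\cP$. An isomorphism of the first kind amounts to two injections
\[
\sigma\colon B_m\to B_{mm'},\qquad \sigma'\colon B_{m'}\to B_{mm'}
\]
with complementary images. An isomorphism of the second kind is a bijection $\tau\colon B_1\to B_{m_j}$.

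A partial bijection of $\bB$ acts linearly on $V_{\bB}$, with the points outside its domain sent to zero. Let $\Lambda\subseteq\operatorname{End}_{\Q}(V_{\bB})$ be the unital subring generated by
\begin{itemize}
\item all the maps $\sigma,\sigma',\tau$ and their inverse partial bijections, and
\item the identity map $e_b$ of $\{b\}$ for each $b\in\bB$.
\end{itemize}
Let $A=\Q\Lambda$. Write $1_m=\sigma^{-1}\sigma\in\Lambda$ for the identity map of $B_m$.
\end{definition}

\begin{explanation}\label{expl:Lambda}
Regard the elements of the noncommutative ring $A$ as $\bB\times\bB$ matrices. Each is a finite linear combination of color-preserving partial bijections. So it is color-preserving, and its entries take only finitely many values. Elements of $\Lambda$ have integer entries. If $T$ is countable, then so are $\cP$, $\bB$, and $\Lambda$.
\end{explanation}

\subsection*{A Rigid Module}

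The next lemma is a weak form of the known theorems on modules with distinguished submodules \cite{BB,Co,GM}. We include a proof because we need the integral structure. Its uncountable case combines Shelah's use of stationary sets \cite{Sh} with an argument on trees like the one in \cite{GS}.

\begin{lemma}\label{lem:rigid}
There are a set $\Omega$ and an element $\omega_0\in\Omega$ with the following property. Put
\[
F=A^{(\Omega)},\qquad E=F\oplus F,\qquad E_{\Z}=\Lambda^{(\Omega)}\oplus\Lambda^{(\Omega)},
\]
and let $\pi_0\colon E\to A$ be the $\omega_0$-coordinate of the first summand. There are left $A$-linear maps $\pi_k\colon E\to F$ for $k\ge1$ such that:
\begin{enumerate}
\item $\pi_k(E_{\Z})\subseteq\Lambda^{(\Omega)}$ for all $k\ge 1$.
\item If $\varphi\colon E\to E$ is $\Q$-linear and $\varphi(\ker\pi_k)\subseteq\ker\pi_k$ for all $k\ge1$, then there is $u\in A$ with $\pi_0\varphi(f)=u\,\pi_0(f)$ for all $f\in E$.
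\end{enumerate}
If $\Lambda$ is countable, then $\Omega$ can be taken to be a single point.
\end{lemma}

\begin{proof}
Write $\epsilon_\omega$ for the basis elements of $F$. We construct a countable set $\cS$ of $A$-linear operators on $F$ that preserve $\Lambda^{(\Omega)}$. It will contain $0$, the identity, and the projection onto $A\epsilon_{\omega_0}$. Let $(\pi_k)_{k\ge1}$ enumerate the maps
\[
(f,f')\mapsto f\qquad\text{and}\qquad (f,f')\mapsto f'-s(f)\quad (s\in\cS).
\]
A map $\varphi$ as in (2) preserves both summands, the diagonal, and the graph of each $s\in\cS$. Hence $\varphi=\theta\oplus\theta$, where $\theta$ commutes with $\cS$. In particular, there is a $\Q$-linear map $\psi\colon A\to A$ with $\theta(a\epsilon_{\omega_0})=\psi(a)\epsilon_{\omega_0}$ and $\pi_0\varphi=\psi\pi_0$. It suffices to choose $\cS$ so that
\begin{equation}\label{eq:rightlinear}
\psi(al)=\psi(a)\,l\qquad(a\in A,\ l\in\Lambda),
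\end{equation}
because then (2) holds with $u=\psi(1)$.

\emph{The countable case.} Take $\Omega=\{\omega_0\}$, and let $\cS$ consist of the right multiplications by elements of $\Lambda$.

\emph{The general case.} Let $\kappa=|\Lambda|^+$. Let $\Omega$ be the set of finite strictly decreasing sequences of ordinals below $\kappa$, with $\omega_0$ the empty sequence. Identify $\kappa$ with the set of sequences of length one. The set $\Sigma\subseteq\kappa$ of limit ordinals of countable cofinality is stationary. Choose the following data.
\begin{itemize}
\item For each $\delta\in\Sigma$, a strictly increasing sequence $(\eta_n(\delta))_{n\in\N}$ with supremum $\delta$.
\item A map $c\colon\Sigma\to\kappa$ all of whose fibers are stationary. It exists because a stationary subset of a regular uncountable cardinal $\kappa$ splits into $\kappa$ stationary sets \cite[Theorem 8.10]{Je}.
\item A surjection $\beta\mapsto l_\beta$ from $\kappa$ onto $\Lambda$.
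\end{itemize}
A partial map $s$ from $\Omega$ to itself acts on $F$ by $a\epsilon_\omega\mapsto a\epsilon_{s(\omega)}$, with value zero where $s$ is undefined. Besides $0$ and the identity, let $\cS$ contain the operators given by
\begin{itemize}
\item the identity map of $\Sigma$, and for each $n$ that of the set of sequences of length $n$;
\item the map $q$ that deletes the last entry of a nonempty sequence; and
\item the maps $\eta_n$ and $c$.
\end{itemize}
Let $\cS$ also contain the operator $d$ that sends $a\epsilon_\beta$ to $al_\beta\epsilon_\beta$ for $\beta\in\kappa$ and kills the other summands. Suppose $\theta$ commutes with $\cS$. Then the support of $\theta(a\epsilon_\omega)$ consists of sequences of the same length as $\omega$, and it lies in $\Sigma$ if $\omega$ does.

\emph{Step 1: a lower bound on supports.} Suppose $\omega$ has last entry $\alpha$, and $\omega'\in\supp\theta(a\epsilon_\omega)$ has last entry $\alpha'$. We show $\alpha'\ge\alpha$ by induction on $\alpha$. For each $\beta<\alpha$, the extended sequence $\omega\beta$ satisfies
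\[
q\,\theta(a\epsilon_{\omega\beta})=\theta(a\epsilon_\omega).
\]
So the support of $\theta(a\epsilon_{\omega\beta})$ contains some extension $\omega'\beta'$ of $\omega'$. By induction $\beta\le\beta'<\alpha'$. Since $\beta<\alpha$ was arbitrary, $\alpha\le\alpha'$.

\emph{Step 2: an upper bound on supports.} Since $\kappa$ is regular and $|A|<\kappa$, the set
\[
\Delta=\{\delta<\kappa : \supp\theta(a\epsilon_\beta)\subseteq\delta\ \text{ for all } a\in A \text{ and } \beta<\delta\}
\]
is closed and unbounded. Let $\delta\in\Sigma\cap\Delta$, and suppose that some $\gamma>\delta$ lies in the finite set $\supp\theta(a\epsilon_\delta)\subseteq\Sigma$. For large $n$ the map $\eta_n$ is injective on this set and $\eta_n(\gamma)\ge\delta$. Then $\eta_n(\gamma)$ lies in the support of
\[
\eta_n\theta(a\epsilon_\delta)=\theta(a\epsilon_{\eta_n(\delta)}),
\]
contrary to $\delta\in\Delta$.

\emph{Step 3: conclusion.} By Steps 1 and 2, we have $\theta(a\epsilon_\delta)\in A\epsilon_\delta$ for $\delta\in\Sigma\cap\Delta$. Applying $q$ gives $\theta(a\epsilon_\delta)=\psi(a)\epsilon_\delta$. Every fiber of $c$ meets $\Delta$, so applying $c$ gives $\theta(a\epsilon_\beta)=\psi(a)\epsilon_\beta$ for all $\beta\in\kappa$. Commutation with $d$ now gives \eqref{eq:rightlinear}.
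\end{proof}

\subsection*{The Groups}

Fix the data of Lemma \ref{lem:rigid}, with $E$ countable if $T$ is countable. Let $\xi=(\epsilon_{\omega_0},0)\in E_{\Z}$, so that $\pi_0(\xi)=1$.

\begin{definition}\label{def:Gx}
Choose distinct primes $p_0,p_1,\dots$, and put
\[
L_0=\Z_{(p_0)}\Lambda\subseteq A,\qquad L_k=\Z_{(p_k)}\Lambda^{(\Omega)}\subseteq F\quad(k\ge1).
\]
For $x\subseteq\bB$, let $N_x=\sum_{b\in x}e_bA$. It consists of the elements of $A$ that have only finitely many nonzero rows, all indexed by points of $x$. For $x\in X_m$, define
\[
G_x=\big\{f\in 1_mE \;:\; \pi_0(f)\in L_0+N_x \ \text{ and }\ \pi_k(f)\in L_k \text{ for all } k\ge1\big\}.
\]
\end{definition}

Each $G_x$ contains $1_mE_{\Z}$. Thus it contains $1_m\xi$ and spans $1_mE$ over $\Q$.

\begin{lemma}\label{lem:Gfamily}
The groups $G_x$ form a family over each $X_m$, and hence over each $X_Q$. The spaces $K_Q=K(X_Q,G)$ satisfy
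\[
K_{Q+Q'}\cong K_Q\sqcup K_{Q'},\qquad K_{QQ'}\cong K_Q\times K_{Q'},\qquad K_P\cong K_1\quad(P\in\cP).
\]
\end{lemma}

\begin{proof}
\emph{The sets $O_f$ are clopen.} For $a\in A$, put $S=\{b\in\bB : e_ba\notin L_0\}$. We claim that $a\in L_0+N_x$ if and only if $S$ is a finite subset of $x$ and $a-\sum_{b\in S}e_ba\in L_0$. Sufficiency is clear. Conversely, let $a=l+a'$, where $l\in L_0$ and the nonzero rows of $a'$ are indexed by a finite set $S'\subseteq x$. Then $S\subseteq S'$, and
\[
a-\sum_{b\in S}e_ba=\Big(1-\sum_{b\in S'}e_b\Big)l+\sum_{b\in S'\setminus S}e_ba\ \in L_0.
\]
This proves the claim. So each $O_f$ is either empty or of the form $\{x\in X_m : S\subseteq x\}$ with $S$ finite.

\emph{The homeomorphisms.} The maps $\pi_k$ are $A$-linear, and each $L_k$ is a left $\Lambda$-module. A partial bijection $\gamma\in\Lambda$ satisfies $\gamma N_x\subseteq N_{\gamma(x)}$, where $\gamma(x)$ is the image of the part of $x$ on which $\gamma$ is defined. Consider the isomorphism
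\[
1_mE\oplus1_{m'}E\longrightarrow1_{mm'}E,\qquad (f,f')\mapsto\sigma f+\sigma'f',
\]
with inverse $g\mapsto(\sigma^{-1}g,\sigma'^{-1}g)$. By these observations it carries $G_x\oplus G_{x'}$ onto $G_{\sigma(x)\cup\sigma'(x')}$. Lemma \ref{lem:Kproducts} (2) gives $K_m\times K_{m'}\cong K_{mm'}$.

In the same way, multiplication by $\tau$ carries $G_x$ onto $G_{\tau(x)}$ for $x\in Y_j$. Lemma \ref{lem:Kproducts} (1) gives $K_1\cong\bigsqcup_jK_{m_j}=K_P$. Finally, $K_Q$ is the sum of the spaces $K_m$ over the terms $m$ of $Q$. The first two formulas follow because products distribute over sums.
\end{proof}

\begin{lemma}\label{lem:Grigid}
Suppose $x\in X_m$, $y\in X_{m'}$, and $\varphi\colon G_x\to G_y$ is a group isomorphism. Then
\[
u=\pi_0\varphi(1_m\xi)\in A
\]
restricts to a color-preserving linear isomorphism $V_{B_m}\to V_{B_{m'}}$ with $u(V_x)=V_y$.
\end{lemma}

\begin{proof}
\emph{Step 1: divisible elements.} Let $H_k(x)\subseteq1_mE$ be the rational span of the elements of $G_x$ that are divisible in $G_x$ by every power of $p_k$. We claim that
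\begin{equation}\label{eq:divisible}
H_0(x)=1_mE\cap\pi_0^{-1}(N_x),\qquad H_k(x)=1_mE\cap\ker\pi_k\quad(k\ge1).
\end{equation}
An element of a right-hand side has a nonzero integer multiple $f\in G_x$. Then $p_k^{-n}f$ satisfies the condition with index $k$ in Definition \ref{def:Gx}. It also satisfies the condition with any index $j\ne k$, since $p_k$ is invertible in $\Z_{(p_j)}$. This proves the inclusions $\supseteq$.

Conversely, let $f$ be divisible in $G_x$ by every power of $p_k$. If $k\ge1$, then all matrix entries in the coordinates of $\pi_k(f)$ lie in $\bigcap_np_k^n\Z_{(p_k)}=0$. If $k=0$, then $a=\pi_0(f)$ lies in $p_0^nL_0+N_x$ for every $n$. By Explanation \ref{expl:Lambda} we can choose $n$ so that no nonzero entry of $a$ lies in $p_0^n\Z_{(p_0)}$. Outside finitely many rows indexed by points of $x$, every entry of $a$ does lie there, and is therefore zero. Thus $a\in N_x$, and \eqref{eq:divisible} holds.

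\emph{Step 2: the element $u$.} Extend $\varphi$ to a $\Q$-linear isomorphism $1_mE\to1_{m'}E$. It carries $H_k(x)$ onto $H_k(y)$ for each $k$. The kernels of the $\pi_k$ are left $A$-submodules. So by \eqref{eq:divisible} the endomorphism $f\mapsto\varphi(1_mf)$ of $E$ preserves $\ker\pi_k$ for all $k\ge1$. Lemma \ref{lem:rigid} gives
\[
\pi_0\varphi(f)=u\,\pi_0(f)\qquad(f\in1_mE),
\]
where the multiplier is identified as $u$ by evaluating that endomorphism at $\xi$. Likewise $v=\pi_0\varphi^{-1}(1_{m'}\xi)$ satisfies $\pi_0\varphi^{-1}(g)=v\,\pi_0(g)$ for $g\in1_{m'}E$. It follows that
\[
u=1_{m'}u,\qquad v=1_mv,\qquad vu=\pi_0(1_m\xi)=1_m,\qquad uv=1_{m'}.
\]
So $u$ and $v$ restrict to mutually inverse maps between $V_{B_m}$ and $V_{B_{m'}}$. They are color-preserving because they lie in $A$.

\emph{Step 3: the subspaces.} If $b\in x$, then $e_b\xi\in H_0(x)$, and so $ue_b=\pi_0\varphi(e_b\xi)\in N_y$. Evaluating this operator at $b$ gives $u(b)\in V_y$. Hence $u(V_x)\subseteq V_y$, and by symmetry $v(V_y)\subseteq V_x$.
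\end{proof}

\section{The Representation Theorems}\label{sec:theorems}

We first combine the lemmas to represent $\RP$. Then we embed rings and cancellative semirings in semirings of this form.

\begin{lemma}\label{lem:matching}
If there is a matching from $(X_Q,G)$ to $(X_{Q'},G)$, then $Q=Q'$ in $\RP$.
\end{lemma}

\begin{proof}
Let $(h,\varphi)$ be a matching. Consider the clopen set of points $x$ in a given summand $X_m$ that $h$ sends into a given summand $X_{m'}$. For these points $1_{m'}\xi$ lies in $G_{h(x)}$. So
\[
u_x=\pi_0\varphi_x(1_{m'}\xi)\in A
\]
is a locally constant function of $x$. By Lemma \ref{lem:Grigid}, $u_x$ restricts to a color-preserving isomorphism $V_{B_{m'}}\to V_{B_m}$ that carries $V_{h(x)}$ onto $V_x$. Lemma \ref{lem:linear} applies with $w$ the inverse of this isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $\cP\subseteq\N[T]$ is a set of polynomials that each have at least two terms. Then $\RP$ has a representation by compact Hausdorff spaces, no two of which are homotopy equivalent. If $T$ is countable, then the spaces can be chosen metrizable.
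\end{theorem}

\begin{proof}
The spaces $K_Q$ for $Q\in\N[T]$ have the following properties.
\begin{itemize}
\item They are compact Hausdorff, and metrizable if $T$ is countable (Explanations \ref{expl:family} and \ref{expl:Lambda}).
\item Sums and products of polynomials correspond to sums and products of spaces (Lemma \ref{lem:Gfamily}). So the relation $K_Q\cong K_{Q'}$ is a congruence on $\N[T]$.
\item This congruence contains $(P,1)$ for each $P\in\cP$ (Lemma \ref{lem:Gfamily}). Hence $Q=Q'$ in $\RP$ implies $K_Q\cong K_{Q'}$.
\item If $K_Q$ and $K_{Q'}$ are homotopy equivalent, then $Q=Q'$ in $\RP$ (Lemmas \ref{lem:invariance} and \ref{lem:matching}).
\end{itemize}
Choosing one polynomial in each class of $\RP$ gives the representation.
\end{proof}

\subsection*{Rings and Cancellative Semirings}

\begin{theorem}\label{thm:rings}
Suppose $R$ is a semiring that satisfies one of the following conditions for all $r,s,s'\in R$.
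\begin{enumerate}
\item $r+s=r+s'$ implies $s=s'$. This holds in every commutative ring.
\item $rs=rs'$ implies $s=s'$.
\end{enumerate}
Then $R$ has a representation by compact Hausdorff spaces, no two of which are homotopy equivalent. If $R$ is countable, then the spaces can be chosen metrizable.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} it suffices to embed $R$ in some $\RP$, with $T$ countable if $R$ is.

\emph{Case (1).} Passing to the ring of differences and adjoining a unit, we may assume that $R$ is a unital commutative ring. Take $T=\{t_r : r\in R\}$, and let $\ev\colon\N[T]\to R$ be the evaluation $t_r\mapsto r$. Let $\cP$ consist of all polynomials with at least two terms and value $1$. Then $\ev$ factors through $\RP$.

Suppose $Q$ has nonzero constant term, and $Z$ is a nonzero polynomial with $\ev(Z)=0$. Then $1+Z\in\cP$, so $Q+Z=Q$ in $\RP$. If $Q$ and $Q'$ both have nonzero constant term and the same value $r$, it follows that
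\[
Q=Q+(Q'+t_{-r})=Q'+(Q+t_{-r})=Q'\qquad\text{in }\RP.
\]
Polynomials with nonzero constant term are closed under sums and products. Hence $r\mapsto1+t_{r-1}$ is a homomorphism $R\to\RP$. It is injective because $\ev$ is a left inverse.

\emph{Case (2).} Passing to fractions, we may assume that $R$ is a group under multiplication. Adjoin a zero to $R$ as the target of $\ev$, and define $T$ and $\cP$ as before. With $s=(1+1)^{-1}$, the polynomial $P_0=t_s+t_s$ lies in $\cP$. If $P$ is any polynomial of value $1$, then $PP_0\in\cP$, so $P=PP_0=1$ in $\RP$. If $Q$ and $Q'$ have the same value $r\in R$, it follows that
\[
Q=Q\,(Q't_{r^{-1}})=Q'\,(Q\,t_{r^{-1}})=Q'\qquad\text{in }\RP.
\]
Hence $r\mapsto t_r$ is a homomorphism $R\to\RP$, and evaluation again shows that it is injective.
\end{proof}

\begin{corollary}\label{cor:semigroups}
For each commutative semigroup $M$ there are pairwise non-homeomorphic compact Hausdorff spaces $(K_a)_{a\in M}$ with $K_{ab}\cong K_a\times K_b$. They can be chosen metrizable if $M$ is countable.
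\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:rings} to the semigroup ring $\Z[M]$.
\end{proof}

\begin{corollary}\label{cor:algebras}
Let $k$ be a field. Each semiring in Theorems \ref{thm:main} and \ref{thm:rings} embeds in the semiring of isomorphism types of commutative $k$-algebras under $\times$ and $\otimes_k$.
\end{corollary}

\begin{proof}
For a family $(X,G)$, let $I_f$ be the space of locally constant functions $X\to k$ that vanish outside $O_f$. Define
\[
\cO(X,G)=\bigoplus_{f\in E}I_f\,z^f,\qquad(\alpha z^f)(\beta z^g)=\alpha\beta\,z^{f+g}.
\]
This construction takes clopen partitions to direct products, and products of families to tensor products. So the formulas of Lemma \ref{lem:Gfamily} hold for the algebras $\cO(X_Q,G)$. It remains to prove the analog of Lemma \ref{lem:invariance}.

Evaluation at $x$ maps $\cO(X,G)$ onto the group algebra $k[G_x]$. Since $G_x$ is torsion-free abelian, $k[G_x]$ is a domain with unit group $k^\times\times G_x$. Therefore the idempotents of $\cO(X,G)$ are the characteristic functions of the clopen subsets of $X$. Those that vanish at $x$ generate the kernel of evaluation at $x$. A $k$-algebra isomorphism $\cO(X',G')\to\cO(X,G)$ thus induces a homeomorphism $h\colon X\to X'$ and isomorphisms $k[G'_{h(x)}]\to k[G_x]$. Taking units modulo scalars gives isomorphisms $\varphi_x$. The image of $1_{O_{f'}}z^{f'}$ is a finite sum with locally constant coefficients, so $\varphi_x(f')$ is locally constant. Hence $(h,\varphi)$ is a matching.
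\end{proof}

\begin{explanation}[Limits on the Spaces]\label{expl:sharp}
Suppose $(K_r)$ represents a commutative ring $R$. Then $K_0\cong K_r\sqcup K_{-r}$ and $K_r\cong K_r\sqcup K_0$ for all $r$.
\begin{enumerate}
\item A compact metrizable space has only countably many clopen subsets. So a commutative ring is representable by compact metrizable spaces if and only if it is countable.
\item The spaces cannot all be locally connected unless $R=0$. Otherwise $K_r$ and $K_0$ would be the sums of their components, with the same number of components of each homeomorphism type.
\item The ring $\Z$ is not representable by compact metrizable zero-dimensional spaces. For such spaces $K\cong K^3$ implies $K\cong K^2$ \cite{T80}, while $(-1)^3=-1\neq(-1)^2$.
\end{enumerate}
\end{explanation}

\begin{explanation}[Earlier Representation Theorems]\label{expl:related}
The closest earlier results are the following.
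\begin{enumerate}
\item Boolean spaces represent every abelian group by sums \cite{AKT} and by products \cite{TK}, and every countable commutative semigroup by sums \cite{Ke}. Each of these theorems controls one operation.
\item Trnkov\'a's theorem on products \cite{T75a,T75b} was refined to zero-dimensional metric spaces in \cite{Vi} and, for countable semigroups, to countable Hausdorff spaces in \cite{T85}. Absorbing finite factors into an infinite product, as in Lemma \ref{lem:moves}, is a basic device of that work. Her method uses infinite sums in which each summand is repeated infinitely often. It therefore represents certain semirings with idempotent addition, but no nonzero ring.
\item Orsatti and Rodin\`o \cite{OR} used duals of torsion-free abelian groups to construct compact connected spaces with periodic Cartesian powers. Section \ref{sec:families} is a version of that idea for families.
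\item The ring in the proof of Theorem \ref{thm:rings} sits inside a quotient of $\N[T]$ with its own zero. This phenomenon is familiar from the work of Fiore and Leinster \cite{FL}.
\end{enumerate}
\end{explanation}

\section{A Finite Semiring with No Representation}\label{sec:negative}

This section shows that the hypothesis of Theorem \ref{thm:rings} cannot simply be omitted.

\begin{lemma}\label{lem:law}
Homeomorphism types of topological spaces satisfy the implication \eqref{eq:law}.
\end{lemma}

\begin{proof}
If $a+z=c+z$, then one space has two clopen partitions, with pieces of types $(a,z)$ and $(c,z)$. The four intersections have types $p,q,q',n$ that satisfy
\[
a=p+q,\qquad c=p+q',\qquad z=q'+n=q+n.
\]
The following identity holds in $\N[p,q,q',n]$:
\[
(p+q)^2+(p+q')^2+2(q+n)(q'+n)=2(p+q)(p+q')+(q+n)^2+(q'+n)^2.
\]
Its left side is $a^2+c^2+2z^2$, and its right side is $2ac+2z^2$.
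\end{proof}

\begin{theorem}\label{thm:negative}
There is a finite semiring that has no representation by topological spaces.
\end{theorem}

\begin{proof}
Let $F_0$ be the semiring of nonzero polynomials without constant term in $\N[a,c,z]$. Let $\sim$ be the congruence generated by $a+z\sim c+z$. It is the equivalence relation generated by the steps
\[
Q+ma+mz\ \longleftrightarrow\ Q+mc+mz,
\]
where $Q\in F_0\cup\{0\}$ and $m$ is a monomial, possibly $1$. No step applies to $a^2+c^2+2z^2$. Indeed, the term $mz$ would have to be $z^2$, and neither $az$ nor $cz$ is a term. So this polynomial is alone in its class.

Let $I\subseteq F_0$ consist of the polynomials that have more than four terms or have a term of degree greater than two. Then $I+F_0\subseteq I$ and $I\cdot F_0\subseteq I$. Each step preserves the number of terms in each degree, so $I$ is a union of classes. Collapsing these classes to one element gives a finite quotient $R$ of $F_0/{\sim}$. In $R$ we have $a+z=c+z$, but $a^2+c^2+2z^2\ne2ac+2z^2$. By Lemma \ref{lem:law}, $R$ has no representation.
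\end{proof}

\begin{explanation}
The proof of Lemma \ref{lem:law} uses only distributivity and the common refinement of two sum decompositions. Both are available in any extensive category with finite products \cite{CLW}. So the semiring in Theorem \ref{thm:negative} is not representable by schemes or by the objects of a topos either.
\end{explanation}

\appendix
\section{Open Questions}

\begin{question}[Characterization]\label{qu:characterize}
Does every semiring that is representable by compact Hausdorff spaces embed in some $\RP$? By Theorem \ref{thm:main}, a positive answer would characterize these semirings algebraically.
\end{question}

\begin{question}[Boolean Algebras]
Is every commutative ring representable by Boolean spaces? Equivalently, does it embed in the semiring of Boolean algebras under direct product and free product? By Explanation \ref{expl:sharp} (3), even $\Z$ would require uncountable algebras.
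\end{question}

\begin{thebibliography}{CLW}

\bibitem[AKT]{AKT} J. Ad\'amek, V. Koubek, and V. Trnkov\'a, \emph{Sums of Boolean spaces represent every group}, Pacific J. Math. \textbf{61} (1975), 1--7.

\bibitem[BB]{BB} S. Brenner and M. C. R. Butler, \emph{Endomorphism rings of vector spaces and torsion free abelian groups}, J. London Math. Soc. \textbf{40} (1965), 183--187.

\bibitem[CLW]{CLW} A. Carboni, S. Lack, and R. F. C. Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993), 145--158.

\bibitem[Co]{Co} A. L. S. Corner, \emph{Endomorphism algebras of large modules with distinguished submodules}, J. Algebra \textbf{11} (1969), 155--185.

\bibitem[FL]{FL} M. Fiore and T. Leinster, \emph{Objects of categories as complex numbers}, Adv. Math. \textbf{190} (2005), 264--277.

\bibitem[GM]{GM} R. G\"obel and W. May, \emph{Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra \textbf{65} (1990), 29--43.

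\bibitem[GS]{GS} R. G\"obel and S. Shelah, \emph{Absolutely indecomposable modules}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1641--1649.

\bibitem[Ha]{Ha} W. Hanf, \emph{On some fundamental problems concerning isomorphism of Boolean algebras}, Math. Scand. \textbf{5} (1957), 205--217.

\bibitem[HM]{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, de Gruyter, Berlin, 1998.

\bibitem[Je]{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem[Ke]{Ke} J. Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of Math. (2) \textbf{108} (1978), 41--89.

\bibitem[OR]{OR} A. Orsatti and N. Rodin\`o, \emph{Homeomorphisms between finite powers of topological spaces}, Topology Appl. \textbf{23} (1986), 271--277.

\bibitem[Sc]{Sc} W. Scheffer, \emph{Maps between topological groups that are homotopic to homomorphisms}, Proc. Amer. Math. Soc. \textbf{33} (1972), 562--567.

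\bibitem[Sh]{Sh} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem[T1]{T75a} V. Trnkov\'a, \emph{On a representation of commutative semigroups}, Semigroup Forum \textbf{10} (1975), 203--214.

\bibitem[T2]{T75b} V. Trnkov\'a, \emph{Products of topological spaces represent any semigroup (preliminary communication)}, Comment. Math. Univ. Carolin. \textbf{16} (1975), 393--394.

\bibitem[T3]{T80} V. Trnkov\'a, \emph{Isomorphisms of sums of countable Boolean algebras}, Proc. Amer. Math. Soc. \textbf{80} (1980), 389--392.

\bibitem[T4]{T85} V. Trnkov\'a, \emph{Countable Hausdorff spaces with countable weight}, Comment. Math. Univ. Carolin. \textbf{26} (1985), 749--770.

\bibitem[TK]{TK} V. Trnkov\'a and V. Koubek, \emph{Isomorphisms of sums of Boolean algebras}, Proc. Amer. Math. Soc. \textbf{66} (1977), 231--236.

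\bibitem[Vi]{Vi} J. Vin\'arek, \emph{Representations of commutative semigroups by products of metric $0$-dimensional spaces}, Comment. Math. Univ. Carolin. \textbf{23} (1982), 715--726.

\end{thebibliography}

\end{document}
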